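\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\K{{\mathbb K}}
\def\Q{{\mathbb Q}}
\def\M{{\bf M}}
\def\WQSym{{\bf WQSym}}
\def\D{\overline{\Delta}}

\newtheorem{example}{Example}[section]
\newtheorem{theorem}[example]{Theorem}
\newtheorem{definition}[example]{Definition}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}

\title[Free generators of quasi-shuffle algebras]%
{Free generators of quasi-shuffle algebras\\ by counting tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized Eulerian idempotent projects a quasi-shuffle algebra onto a
space of free commutative generators. We give a short proof of this theorem of
Novelli, Patras and Thibon, starting from the recursive definition of the
product. The ways of cutting a product of words are indexed by rectangular
tables. Counting the tables with two rows shows that the operator vanishes on
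products, and the pigeonhole principle, applied to the tables with at least as
many rows as columns, shows that the generators are free. No Adams operations,
convolution exponentials or Lyndon words are needed.
\end{abstract}

\maketitle

\section{Introduction}

The quasi-shuffle product goes back to Cartier's work on Baxter algebras
\cite{Car72}. Its Hopf algebraic properties were developed by Newman and
Radford \cite{NR} and, in connection with multiple zeta values, by Hoffman
\cite{Hof}. In characteristic zero, quasi-shuffle algebras are polynomial
algebras, and Novelli, Patras and Thibon \cite{NPT} showed that a canonical
generating space is the image $V$ of the convolution logarithm $e$ of the
identity, which is a projection. We refer to \cite{Foi,FP,ST} for more recent
work on this operator.

Three kinds of proof are available. The one in \cite{NPT} relies on the
spectral decomposition of the Adams operations, and imports freeness from the
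shuffle algebra, where it is Radford's theorem \cite{Rad}. The second treats
the statement as a case of Leray's theorem, proved through the weight
decomposition of a commutative Hopf algebra \cite{Pat93,Pat94,Car07,CP}. The
third, and the simplest known to us, is the proof of Leray's theorem in
Grinberg and Reiner \cite[Theorem 1.7.29]{GR}, which is written for graded
bialgebras but adapts to the present case. It shows that convolution logarithms
of algebra maps vanish on products and, conversely, that convolution
exponentials of maps vanishing on products are algebra maps. It then builds an
exponential with values in the symmetric algebra $S(V)$, and checks that it is
inverse on both sides to the multiplication map of $S(V)$ into the Hopf algebra.

The purpose of this note is to show that the weight decomposition and the
exponential can both be dropped. A relation between the generators is ruled out
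by its term of lowest degree $k$. To isolate that term, one only has to cut into
$k$ pieces a product of \emph{at least} $k$ words, and this is settled by the
pigeonhole principle. Products of fewer than $k$ words, which an inverse map or
a grading must also control, never have to be examined. The vanishing of $e$ on
products comes from the same cutting rule and one identity between power series
with rational coefficients. The resulting proof quotes no earlier result, uses
no property of convolution algebras, and chooses no basis.

The contribution is this shorter route; its ingredients have classical
antecedents. Lemmas~\ref{thin} and~\ref{cut} are forms of the usual explicit
product formula and of its compatibility with deconcatenation
\cite{Car72,NR,Hof}. The proof of Proposition~\ref{two} is a coefficientwise
version of the familiar reason why the logarithm of a grouplike series is
primitive (compare \cite{Ree}). Testing monomials against an iterated coproduct
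is the device behind Cartier's theorem that commutative Hopf algebras are
reduced in characteristic zero \cite[Chap.~11]{Wat}, and the case $m=k$ of
Proposition~\ref{many} is also used in the proofs by weight decomposition.
Finally, Bahns and Meinecke \cite[Sect.~2]{BM} isolate the lowest term of a
relation by means of the higher Eulerian idempotents; they conclude that
relations are homogeneous, and turn to Lyndon words for freeness.

\section{Quasi-shuffles and tables}

In this section, we fix the notation and define the operator to be studied.
Let $\K$ be a field of characteristic zero or, more generally, a commutative
ring containing $\Q$. Let $A$ be a commutative associative $\K$-algebra, not
necessarily unital, with product written $[ab]$. Set
\begin{equation}
H=QS(A)=\bigoplus_{n\ge0}A^{\otimes n},\qquad
H^+=\bigoplus_{n\ge1}A^{\otimes n}.
\end{equation}
A \emph{word} is a finite sequence $a_1\cdots a_n$ of elements of $A$, and
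stands for $a_1\otimes\cdots\otimes a_n$. Juxtaposition of words is
concatenation, and $1$ is the empty word. Factorizations of a word are always
distinguished by the positions of the cuts, even if some letters are equal. All
our formulas are then multilinear in the letters, and extend linearly to $H$.

The quasi-shuffle product is given by $1\uplus w=w\uplus1=w$ and, for letters
$a,b$ and words $u,v$, by
\begin{equation}\label{rec}
au\uplus bv=a(u\uplus bv)+b(au\uplus v)+[ab](u\uplus v).
\end{equation}
Thus $H^+$ is an ideal. Its square $(H^+)^2$ is spanned by the products of two
nonempty words, and $H^+/(H^+)^2$ is the space of \emph{indecomposables}.

\begin{definition}
A \emph{table} of the words $x_1,\ldots,x_m$ is a matrix $T=(x_{ij})$ of
possibly empty words, with $m$ rows and any number $k$ of columns, such that
$x_{i1}\cdots x_{ik}=x_i$ for all $i$ and each column contains a nonempty word.
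It is \emph{thin} if its entries have length at most one. In that case, $[T]$ is
the word whose $j$-th letter is the product in $A$ of the letters of column $j$.
\end{definition}

When all the $x_i$ are empty, there is one table, with no column, and $[T]=1$.

\begin{lemma}\label{thin}
The product $\uplus$ is commutative and associative, and
\begin{equation}\label{prod}
x_1\uplus\cdots\uplus x_m=\sum_T\,[T],
\end{equation}
where $T$ runs over the thin tables of $x_1,\ldots,x_m$.
\end{lemma}

For example, in $ab\uplus c=abc+acb+cab+a[bc]+[ac]b$, the term $a[bc]$ comes
from the table $\left(\begin{smallmatrix}a&b\\1&c\end{smallmatrix}\right)$.

\begin{proof}
Bracket the product from the left. Formula (\ref{prod}) is clear for $m=1$, and
for $m=2$ when one word is empty. The first column of a thin table of $au,bv$
contains $a$ alone, $b$ alone, or both letters. These are the three terms of
(\ref{rec}), whence the case $m=2$. For $m>2$, a thin table amounts to a thin
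table $T'$ of $x_1,\ldots,x_{m-1}$ (erase the last row and the columns left
empty), together with a thin table of the two words $[T'],x_m$. This gives
(\ref{prod}) by induction. Its right-hand side is symmetric in the $x_i$, so
that $x\uplus y=y\uplus x$ and
$(x\uplus y)\uplus z=(y\uplus z)\uplus x=x\uplus(y\uplus z)$.
\end{proof}

\begin{definition}
The \emph{generalized Eulerian idempotent} is the linear map $e:H\to H^+$ given
by $e(1)=0$ and, for a nonempty word $w$, by
\begin{equation}\label{defe}
e(w)=\sum_{k\ge1}\frac{(-1)^{k-1}}{k}
 \sum_{\substack{w=w_1\cdots w_k\\ w_1,\ldots,w_k\ne1}}
 w_1\uplus\cdots\uplus w_k .
\end{equation}
We write $V=e(H)$ for its image.
\end{definition}

For example, $e(a)=a$ and $e(ab)=\frac12(ab-ba-[ab])$.

Formula (\ref{defe}) is the convolution logarithm of the identity, written out.
Let us check that it agrees with the definition in \cite{NPT}, which is the
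action of $e_1=\log\sum_{n\ge0}\M_{1\ldots n}$, a series in the algebra $\WQSym$
of word quasi-symmetric functions. The basis $\M_f$ of that algebra is indexed
by surjections $f:\{1,\ldots,n\}\to\{1,\ldots,r\}$. The element $\M_f$ sends
$a_1\cdots a_n$ to the word whose $j$-th letter is $\prod_{f(i)=j}a_i$, and
sends words of other lengths to zero. The product
$\M_{1\ldots n_1}\cdots\M_{1\ldots n_k}$ is the sum of the $\M_f$ such that $f$
is strictly increasing on each of $k$ consecutive intervals of sizes
$n_1,\ldots,n_k$. Reading $f(i)$ as the column of the $i$-th letter identifies
these surjections with the thin tables of words $w_1,\ldots,w_k$ of lengths
$n_1,\ldots,n_k$. By (\ref{prod}), this product therefore sends
$w_1\cdots w_k$ to $w_1\uplus\cdots\uplus w_k$, and $e_1$ acts by (\ref{defe}).

\section{A rule for cutting products}

For $k\ge1$, let $\D_k:H\to H^{\otimes k}$ be the map which cuts a word into $k$
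nonempty pieces in all possible ways:
\begin{equation}
\D_k(w)=\sum_{\substack{w=w_1\cdots w_k\\ w_1,\ldots,w_k\ne1}}
 w_1\otimes\cdots\otimes w_k .
\end{equation}
For an arbitrary table $T=(x_{ij})$, let
$c_j(T)=x_{1j}\uplus\cdots\uplus x_{mj}$ be the product of its $j$-th column.

\begin{lemma}\label{cut}
We have
\begin{equation}
\D_k(x_1\uplus\cdots\uplus x_m)=\sum_T c_1(T)\otimes\cdots\otimes c_k(T),
\end{equation}
where $T$ runs over the tables of $x_1,\ldots,x_m$ with $k$ columns.
\end{lemma}

\begin{proof}
By (\ref{prod}), the left-hand side is a sum over the thin tables cut into $k$
nonempty blocks of consecutive columns. Let $x_{ij}$ be the word read in row $i$
of block $j$. Then $T=(x_{ij})$ is a table with $k$ columns. For a fixed $T$,
the blocks are chosen independently, the $j$-th being any thin table of
$x_{1j},\ldots,x_{mj}$. Summing over this block gives $c_j(T)$, by (\ref{prod})
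again.
\end{proof}

\section{Two counts of tables}

We apply this rule first to the tables with two rows.

\begin{proposition}\label{two}
The map $e$ vanishes on $(H^+)^2$.
\end{proposition}

\begin{proof}
Let $u,v$ be nonempty words. By (\ref{defe}) and Lemma~\ref{cut},
$e(u\uplus v)$ is a sum over the tables of $u,v$, in which a table with $k$
columns contributes $(-1)^{k-1}/k$ times the product of all its entries. Group
the tables according to the factorizations $u=u_1\cdots u_p$ and
$v=v_1\cdots v_q$ formed by their nonempty entries. Within a group, the product
of the entries is constant. A table of the group is specified by saying, for
each column, whether it receives the next $u_i$, the next $v_j$, or both. The
number of those with $k$ columns is thus the coefficient of $s^pt^q$ in
$(s+t+st)^k$. Hence the total weight of the group is the coefficient of $s^pt^q$
in
\begin{equation}
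\sum_{k\ge1}\frac{(-1)^{k-1}}{k}(s+t+st)^k=\log(1+s)+\log(1+t),
\end{equation}
which is zero since $p,q\ge1$.
\end{proof}

We now turn to the tables with at least as many rows as columns. Let
$S(V)=\bigoplus_{k\ge0}S^k(V)$ be the symmetric algebra of $V$. Its product is
written with dots, to distinguish it from $\uplus$. For $k\ge1$, define
$E_k:H\to S^k(V)$ by
\begin{equation}
E_k(w)=\sum_{\substack{w=w_1\cdots w_k\\ w_1,\ldots,w_k\ne1}}
 e(w_1)\cdots e(w_k).
\end{equation}

\begin{proposition}\label{many}
For $m\ge k\ge1$ and $x_1,\ldots,x_m\in H^+$,
\begin{equation}
E_k(x_1\uplus\cdots\uplus x_m)=
\begin{cases}
k!\;e(x_1)\cdots e(x_k)&\text{if $m=k$,}\\
0&\text{if $m>k$.}
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
We may assume that the $x_i$ are nonempty words. By Lemma~\ref{cut}, the
left-hand side is the sum of $e(c_1(T))\cdots e(c_k(T))$ over the tables with
$k$ columns. By Proposition~\ref{two}, a table contributes zero if some column
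has two or more nonempty entries. The remaining tables have exactly $k$ nonempty
entries, one in each column, while each of their $m$ rows has at least one. So
there is no such table if $m>k$. If $m=k$, each $x_i$ is left uncut, and these
words occupy distinct columns. This gives $k!$ tables, each contributing
$e(x_1)\cdots e(x_k)$.
\end{proof}

\section{The projection onto free generators}

The two propositions are all that is needed for the main result.

\begin{theorem}[Novelli, Patras, Thibon]
For every commutative algebra $A$, the map $e$ is a projection of $QS(A)$ onto
$V$, with kernel $\K\oplus(H^+)^2$. It induces an isomorphism
$H^+/(H^+)^2\to V$, inverse to the quotient map. The algebra map
\begin{equation}
\pi:S(V)\longrightarrow QS(A),\qquad
v_1\cdots v_m\longmapsto v_1\uplus\cdots\uplus v_m,
\end{equation}
is an isomorphism. Both isomorphisms are natural in $A$.
\end{theorem}

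\begin{proof}
The term $k=1$ of (\ref{defe}) is $w$. Hence, for a nonempty word $w$,
\begin{equation}\label{tri}
w-e(w)\in\operatorname{span}
\{w_1\uplus\cdots\uplus w_k\ :\ k\ge2,\ \text{$w_j$ nonempty, shorter than $w$}\}.
\end{equation}
In particular, $x-e(x)\in(H^+)^2$ for all $x\in H^+$. Since $e$ vanishes on $\K$
and on $(H^+)^2$, it follows that $e\circ e=e$ and that
$\ker e=\K\oplus(H^+)^2$. Thus $H^+=V\oplus(H^+)^2$, which gives the statement
on indecomposables.

By (\ref{tri}) and induction on the length, every word lies in the subalgebra
generated by $V$. So $\pi$ is surjective.

Suppose that $\pi(P)=0$, where $P=P_k+P_{k+1}+\cdots$ with $P_j\in S^j(V)$ and
$P_k\ne0$. Since $\pi$ is the identity on $\K$ and maps the components of
positive degree into $H^+$, we have $k\ge1$. As $e$ is the identity on $V$,
Proposition~\ref{many} gives
\begin{equation}
0=E_k(\pi(P))=k!\,P_k,
\end{equation}
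a contradiction. So $\pi$ is injective.

Finally, a morphism of algebras $A\to B$, applied letter by letter, commutes
with $\uplus$ and with $e$, by (\ref{rec}) and (\ref{defe}). This proves
naturality.
\end{proof}

In particular, for any family of words $w$ whose classes form a basis of the
indecomposables, the elements $e(w)$ given by (\ref{defe}) are free polynomial
generators of $QS(A)$.

Let us point out, to conclude, how the exponential of \cite{GR} is recovered.
The map $\pi\circ E_k$ is the $k$-th convolution power of $e$, so the identity
$\exp(\log{\rm id})={\rm id}$ shows that $\pi^{-1}=\sum_{k\ge1}E_k/k!$ on $H^+$.
That this series defines an algebra map, which is the step avoided above, is now
a consequence of the theorem.

\end{document}
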